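\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rH}{\mathrm{H}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
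\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{Short-time existence for flows of geometric structures}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give one short proof of the three short-time existence and uniqueness
theorems of Fadel, Fowdar, Loubeau, Moreno and S\'a Earp for flows of
$\rH$-structures, $\rH\subset\SO(n)$. Modulo diffeomorphism directions, the
principal symbol of the Ricci-harmonic flow is the identity. The symbol of the
negative gradient flow of the torsion energy is $\tau^*\tau$, where $\tau$ is the
symbol of the intrinsic torsion. Its kernel reduces to the diffeomorphism
directions exactly when $\fh$ contains no non-zero decomposable $2$-form. The
DeTurck vector field of the Ricci flow then serves for both flows. In particular,
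$\SU(m)$ needs no separate symbol computation, and the result extends to every
positive weight and to $\Sp(q)$ and $\Sp(q)\Sp(1)$, $q\geq2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a closed oriented manifold $M^n$ and a closed subgroup $\rH\subset\SO(n)$,
with Lie algebra $\fh$. An $\rH$-structure $\xi$ on $M$ induces a metric $g$, an
orthogonal splitting $\Lambda^2=\Lambda^2_\fh\oplus\Lambda^2_\fm$, and an
intrinsic torsion $T\in\Omega^1(M,\Lambda^2_\fm)$. In the formalism of
\cite{FLMS22}, any evolution of $\xi$ reads $\partial_t\xi=A\diamond\xi$, where
$A\in\Sigma^2\oplus\Lambda^2_\fm$ and $\diamond$ is the infinitesimal action of
endomorphisms on tensors. Fadel, Fowdar, Loubeau, Moreno and S\'a Earp
\cite{FFLMS26} study two such evolutions in which the metric moves. One is the
\emph{Ricci-harmonic flow}
\begin{equation}\label{eq:RH}
  \partial_t\xi=\big(-\Ric+\Div T+\cQ(\xi)\big)\diamond\xi .
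\end{equation}
The other is the \emph{negative gradient flow} of
$\frac12\int_M|T|^2\,\mathrm{vol}_g$, with weight $\mu>0$,
\begin{equation}\label{eq:GF}
  \partial_t\xi=\Big(\mu\big(-\sym(\Div T^t)+T\star T-\tfrac12|T|^2g\big)
  +\Div T+\cQ(\xi)\Big)\diamond\xi .
\end{equation}
The flows proper have $\cQ=0$. In both equations we allow an arbitrary
\emph{lower-order term} $\cQ(\xi)\in\Gamma(\Sigma^2\oplus\Lambda^2_\fm)$, meaning
a natural operator of order at most two whose linearisation has zero
second-order symbol.

The central result of \cite{FFLMS26} is short-time existence and uniqueness for
these flows. It comes in three parts: \eqref{eq:RH} for every $\rH$
(Theorem~4.2 there), \eqref{eq:GF} when the projection onto $\Lambda^2_\fm$ is
given by a $4$-form (Theorem~4.3), and \eqref{eq:GF} for $\SU(m)$ (Theorem~4.6).
It extends earlier work on $\mathrm G_2$-, $\Spin(7)$- and $\SU(2)$-structures
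\cite{DGK23,Dwi24,Dwi26,FS24}. Each part is proved with its own gauge. The
gradient flow is first rewritten in terms of curvature, and its gauged symbol is
then estimated for one value of $\mu$. For $\SU(m)$ the rewriting produces the
$*$-Ricci tensor, which calls for a further set of symbol computations.

We obtain all three parts from a single criterion, without rewriting the flow or
estimating a symbol. Call a flow \emph{well posed} if every smooth
$\rH$-structure $\xi_0$ is the initial value of a smooth solution on some
interval $[0,\varepsilon)$, and two smooth solutions with the same initial value
agree as long as both are defined.

\begin{thmx}[Theorem~\ref{thm:RH}]\label{thm:A}
The Ricci-harmonic flow \eqref{eq:RH} is well posed, for every closed subgroup
$\rH\subset\SO(n)$ and every lower-order term $\cQ$.
\end{thmx}

This is \cite[Theorem~4.2]{FFLMS26}. It includes the modified Ricci-harmonic flow
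of that paper, in which $\cQ$ is quadratic in $T$.

\begin{thmx}[Theorem~\ref{thm:GF} and Corollary~\ref{cor:groups}]\label{thm:B}
Suppose that
\begin{equation}\label{eq:star}\tag{$*$}
  \fh\subset\Lambda^2\mathbb R^n\ \text{ contains no non-zero decomposable
  form } u\wedge v.
\end{equation}
Then the negative gradient flow \eqref{eq:GF} is well posed, for every $\mu>0$
and every lower-order term $\cQ$. Condition \eqref{eq:star} holds if
\begin{enumerate}
\item[\rm(a)] the orthogonal projection onto $\Lambda^2_\fm$ has the form
$\pi(\alpha)_{ij}=c_\rH\alpha_{ij}+\tilde c_\rH\alpha_{kl}\Xi_{klij}$, with
$\Xi$ a $4$-form and $c_\rH>0$; or
\item[\rm(b)] $\rH$ is $\{1\}$, $\SU(m)$, $\mathrm G_2$, $\Spin(7)$, $\Sp(q)$ or
$\Sp(q)\Sp(1)$, with $m,q\geq2$.
\end{enumerate}
\end{thmx}

Case (a) with $\mu=(2c_\rH)^{-1}$ gives \cite[Theorem~4.3]{FFLMS26}, and
$\rH=\SU(m)$ with $\mu=1$ gives \cite[Theorem~4.6]{FFLMS26}. The same argument
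shows that \eqref{eq:star} is necessary for parabolicity.

\begin{propx}[Proposition~\ref{prop:sharp}]\label{prop:C}
If \eqref{eq:star} fails, then no term $\cL_X\xi$, with $X=X(\xi)$ a vector field
of first order in $\xi$, makes \eqref{eq:GF} strictly parabolic.
\end{propx}

Since $u\wedge Ju\in\mathfrak u(m)$, this accounts for the $\rU(m)$ obstruction
in \cite[Proposition~4.7]{FFLMS26}. It does not decide whether the $\rU(m)$-flow
is well posed. The derivative estimates and the continuation criterion of
\cite[\S5]{FFLMS26} are separate results, which we do not revisit.

Several ingredients come from earlier work. The gauge is DeTurck's \cite{DeT83},
and the uniqueness argument by harmonic maps is Hamilton's \cite[\S6]{Ham95}. We
keep the Ricci-flow gauge and read eigenvalues off a triangular symbol, as was
done for the cross curvature flow \cite{Buc06} and the Ricci--Bourguignon flow
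\cite{CCDMM17}. An eigenvalue test transverse to the degeneracy already appears
in \cite[\S5]{Ham82}. The closest precedents for Theorem~\ref{thm:B} are due to
Weiss--Witt \cite{WW12}, for $\mathrm G_2$-structures, and Ammann--Weiss--Witt
\cite{AWW16}, for spinors. They show that the gradient of a Dirichlet energy has
a semidefinite symbol, degenerate only along diffeomorphisms. The symbol of the
torsion is recorded in \cite[Proposition~4.1]{FFLMS26}, and we rederive it for
arbitrary $\rH$. What we add is to keep the symbol of \eqref{eq:GF} in the
factored form $\tau^*\tau$ and to find $\ker\tau$ for all $\rH$ at once.

Section~\ref{sec:symbols} contains the linear algebra, and
Section~\ref{sec:ste} proves the criterion and the three statements above.
Appendix~\ref{app} checks that the curvature expression used for the
$\SU(m)$-flow in \cite{FFLMS26} is an instance of \eqref{eq:GF}.

\paragraph{Notation and conventions.}
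Indices refer to a $g$-orthonormal frame, and repeated indices are summed.
Vectors are identified with covectors, and endomorphisms with $2$-tensors by
$A_{ij}=g(Ae_i,e_j)$. Inner products are full contractions, $\Sigma^2$ is the
bundle of symmetric $2$-tensors, and $(u\wedge v)_{ij}=u_iv_j-u_jv_i$. We write
$\nabla$ for the Levi-Civita connection and $\pi:\Lambda^2\to\Lambda^2_\fm$ for
the orthogonal projection. The tensors in \eqref{eq:RH} and \eqref{eq:GF} are
\[
  (\Div T)_{ij}=\nabla_pT_{p,ij},\qquad
  \sym(\Div T^t)_{ij}=\nabla_pT_{i,pj}+\nabla_pT_{j,pi},\qquad
  (T\star T)_{ij}=T_{i,pq}T_{j,pq}.
\]

\section{Principal symbols of \texorpdfstring{$\rH$}{H}-flows}
\label{sec:symbols}

\subsection{The general setup}

An $\rH$-structure is a section of $\mathrm{Fr}(M)/\rH$, where $\mathrm{Fr}(M)$
is the oriented frame bundle. We identify it with a tuple $\xi$ of tensor fields
having pointwise stabiliser $\rH$. Every closed subgroup of $\SO(n)$ is the
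stabiliser of some tuple of tensors \cite[\S III.4]{BtD85}.

An endomorphism $A$ acts on tensors as the derivation $A\,\diamond$ with
$A\diamond Y=-AY$ on vectors and $(A\diamond\eta)_i=A_{ij}\eta_j$ on $1$-forms.
The kernel of $A\mapsto A\diamond\xi$ is $\Lambda^2_\fh$. Hence each variation of
$\xi$ is $\dot\xi=A\diamond\xi$ for a unique
\[
  A=S+C\in E:=\Sigma^2\oplus\Lambda^2_\fm .
\]
Under this variation $\dot g=2S$, so the Levi-Civita connection varies by the
endomorphisms
\begin{equation}\label{eq:Gamma}
  (\dot\Gamma_l)_{ij}=\nabla_lS_{ij}+\nabla_iS_{lj}-\nabla_jS_{li}.
\end{equation}
The torsion is defined by $\nabla_l\xi=T_l\diamond\xi$, with
$T_l\in\Lambda^2_\fm$. Let $[\,\cdot\,]$ denote the orthogonal projection of
$2$-tensors onto $E$. The usual formula
$\cL_X\xi=\nabla_X\xi+\nabla X\diamond\xi$, where
$(\nabla X)_{ij}=\nabla_iX_j$, becomes
\begin{equation}\label{eq:Lie}
  \cL_X\xi=\big([\nabla X]+X_lT_l\big)\diamond\xi .
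\end{equation}

Let $F(\xi)$ be a tensor field depending smoothly on the $k$-jet of $\xi$, with
$k\geq1$. We call $F$ \emph{natural} if $F(f^*\xi)=f^*F(\xi)$ for all
orientation-preserving diffeomorphisms $f$. Fix $\xi$, a point $x\in M$, and a
covector $\chi$ at $x$, which by homogeneity we always take of \emph{unit
length}. The \emph{symbol} $\sigma F(A)$ is obtained by linearising $F$ along
$A\diamond\xi$, keeping the terms with $k$ derivatives of $A$, and replacing each
$\nabla_i$ by $\chi_i$.

Tensors determined pointwise by $\xi$, such as $g$ and $\pi$, behave as constants
in this process, because their variations contain no derivative of $A$. In
particular, if $F$ takes values in $\Lambda^2_\fm$ or in $E$, then so does
$\sigma F$. Similarly, \eqref{eq:Gamma} has order one in $A$, so
$\sigma(\nabla_iF)=\chi_i\,\sigma F$.

\subsection{Diffeomorphism directions and the reduced symbol}

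By \eqref{eq:Lie}, the operator $X\mapsto\cL_X\xi$ has symbol
$\lambda(v):=[\chi\otimes v]$. In the fibre of $E$ at $x$, put
\[
  G:=\{\lambda(v):v\in T_xM\},\qquad N:=\{S+C\in E: S\chi=0\}.
\]

\begin{lemma}\label{lem:split}
We have $E=G\oplus N$. If $F$ is natural, then $\sigma F$ vanishes on $G$.
\end{lemma}

\begin{proof}
The symmetric part of $\lambda(v)$ sends $\chi$ to
$\frac12(v+\langle v,\chi\rangle\chi)$, which is an invertible linear function
of $v$. So for each $A\in E$ there is exactly one $v$ with $A-\lambda(v)\in N$.

Differentiating $F(f_t^*\xi)=f_t^*F(\xi)$ along the flow of a vector field $X$
gives $DF(\cL_X\xi)=\cL_X(F(\xi))$. The right-hand side has order one in $X$.
Hence the symbol of order $k+1\geq2$ of the left-hand side, which is
$\sigma F\circ\lambda$, vanishes.
\end{proof}

Thus, if $\cP$ is a natural second-order operator with values in $E$, then
$\sigma\cP$ induces an endomorphism of $E/G$. We call it the \emph{reduced
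symbol} of the flow $\partial_t\xi=\cP(\xi)\diamond\xi$. Lower-order terms do not
affect it.

\subsection{The symbol of the torsion}

Write $\tau:=\sigma T$, and let $S_l$ be the vector with components $S_{lj}$.

\begin{lemma}\label{lem:torsion}
For $A=S+C\in E$,
\begin{equation}\label{eq:tau}
  \tau(A)_l=\chi_lC-\pi(\chi\wedge S_l).
\end{equation}
In particular,
\begin{equation}\label{eq:div}
  \sigma(\Div T)(A)=\chi_l\,\tau(A)_l=C\qquad\text{for }A\in N.
\end{equation}
Moreover, $\ker\tau=G$ if and only if $\Lambda^2_\fh$ contains no non-zero form
$\chi\wedge v$.
\end{lemma}

\begin{proof}
Vary the equation $T_l\diamond\xi=\nabla_l\xi$. Up to terms without derivatives
of $A$, this gives $\dot T_l\diamond\xi=(\nabla_lA-\dot\Gamma_l)\diamond\xi$. By
\eqref{eq:Gamma}, it follows that
$\tau(A)_l\diamond\xi=(\chi_lC-\chi\wedge S_l)\diamond\xi$. As
$\tau(A)_l\in\Lambda^2_\fm$, we obtain \eqref{eq:tau}. Then \eqref{eq:div}
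follows from $\chi_lS_l=S\chi=0$.

By Lemma~\ref{lem:split}, $\ker\tau=G\oplus(N\cap\ker\tau)$. Let
$A\in N\cap\ker\tau$. Then $C=0$ by \eqref{eq:div}, and so
$\chi\wedge S_l\in\Lambda^2_\fh$ for every $l$ by \eqref{eq:tau}. If
$\Lambda^2_\fh$ contains no non-zero $\chi\wedge v$, then each $S_l$ is parallel
to $\chi$. It is also orthogonal to $\chi$, because $S\chi=0$. Hence $A=0$.

Conversely, let $0\neq\chi\wedge v\in\Lambda^2_\fh$, where we may assume
$v\perp\chi$. Then $v\otimes v$ is a non-zero element of $N$, and
$\tau(v\otimes v)_l=-v_l\,\pi(\chi\wedge v)=0$.
\end{proof}

\section{Short-time existence and uniqueness}
\label{sec:ste}

We quote two classical facts about strictly parabolic equations on a closed
manifold.
\begin{enumerate}
\item[(P)] Let $\partial_tu=\mathcal F(u)$ be a smooth quasilinear second-order
system for sections $u$ of a vector bundle, with values in an open subset of that
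bundle. Suppose that it is parabolic in the sense of Petrovskii: at every $u$ and
every non-zero covector, all eigenvalues of the symbol of the linearisation have
positive real part. Then each smooth initial value has a unique smooth solution
for a short time. See \cite[beginning of \S5]{Ham82} for this formulation, and
\cite[Chapter~15, \S8]{Tay11}.
\item[(H)] Let $g(t)$ be a smooth family of metrics on $M$, and $\bar g$ a fixed
metric. The harmonic map heat flow $\partial_tf_t=\Delta_{g(t),\bar g}f_t$,
$f_0=\mathrm{id}$, has a smooth solution for a short time. This system is
semilinear with scalar symbol, whatever the family $g(t)$. See
\cite[\S6]{Ham95} or \cite[Chapter~3, \S4]{CK04}.
\end{enumerate}

\begin{proposition}\label{prop:criterion}
Let $\cP$ be a natural quasilinear second-order operator with values in $E$.
Suppose that, for all $\xi$, $x$ and $\chi$, the eigenvalues of the reduced
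symbol have positive real part. Then the flow
$\partial_t\xi=\cP(\xi)\diamond\xi$ is well posed.
\end{proposition}

\begin{proof}
Let $\bar g$ be the metric of $\xi_0$. DeTurck's vector field is given in
coordinates by $W(g)^k=g^{ij}(\Gamma_{ij}^k-\bar\Gamma_{ij}^k)$. Consider the
gauged flow
\begin{equation}\label{eq:gauged}
  \partial_t\tilde\xi=\cP(\tilde\xi)\diamond\tilde\xi
  +\cL_{W(\tilde g)}\tilde\xi,\qquad\tilde\xi(0)=\xi_0 .
\end{equation}

\emph{Parabolicity.} By \eqref{eq:Lie}, the symbol of \eqref{eq:gauged} is
$L=\sigma\cP+\lambda\circ\sigma W$. Tracing \eqref{eq:Gamma} gives
$\sigma W(A)=2S\chi-(\tr S)\chi$, and hence $\sigma W(\lambda(v))=v$. Since
$\sigma\cP$ vanishes on $G$, the map $L$ is the identity on $G$. Since $\lambda$
takes values in $G$, the map induced by $L$ on $E/G$ is the reduced symbol. So
the eigenvalues of $L$ are $1$ and those of the reduced symbol.

Let $E_0$ be the bundle $E$ of $\xi_0$. The map $B\mapsto e^B\cdot\xi_0$ has
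fibre derivative $B\mapsto B\diamond\xi_0$ at $0$. It therefore identifies a
neighbourhood of the zero section of $E_0$ with a neighbourhood of $\xi_0(M)$ in
$\mathrm{Fr}(M)/\rH$. In this chart, \eqref{eq:gauged} is a quasilinear system
for a section of $E_0$, with symbol conjugate to $L$. By (P), it has a unique
smooth solution for a short time.

\emph{Existence.} Let $\tilde\xi(t)$ be any smooth family of $\rH$-structures,
and define diffeomorphisms $f_t$ of the closed manifold $M$ by the ordinary
differential equation
\begin{equation}\label{eq:ode}
  \partial_tf_t=-W(\tilde g(t))\circ f_t,\qquad f_0=\mathrm{id}.
\end{equation}
Then $\xi:=f_t^*\tilde\xi$ satisfies
$\partial_t\xi=f_t^*(\partial_t\tilde\xi-\cL_{W(\tilde g)}\tilde\xi)$. As $\cP$
is natural, $\xi$ solves the original flow with initial value $\xi_0$ if and only
if $\tilde\xi$ solves \eqref{eq:gauged}. This proves existence.

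\emph{Uniqueness.} Let $\xi(t)$ be any solution starting at $\xi_0$, and let
$f_t$ be given by (H) for its metrics $g(t)$. For small $t$ the maps $f_t$ are
diffeomorphisms, and we set $\tilde\xi=(f_t^{-1})^*\xi$. Since
$f_t:(M,g)\to(M,\tilde g)$ is an isometry,
\[
  \partial_tf_t=\Delta_{g,\bar g}f_t
  =(\Delta_{\tilde g,\bar g}\,\mathrm{id})\circ f_t=-W(\tilde g)\circ f_t,
\]
where the last step uses $(\Delta_{\tilde g,\bar g}\,\mathrm{id})^k
=\tilde g^{ij}(\bar\Gamma^k_{ij}-\tilde\Gamma^k_{ij})$. Thus \eqref{eq:ode}
holds, and $\tilde\xi$ is the unique solution of \eqref{eq:gauged}. It determines
$f_t$ through \eqref{eq:ode}, and hence it determines $\xi=f_t^*\tilde\xi$ for
small $t$.

So two solutions which agree at some time agree for a short time afterwards. The
set of times at which they agree is also closed. They therefore agree as long as
both are defined.
\end{proof}

The flows \eqref{eq:RH} and \eqref{eq:GF} are natural. They are also
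quasilinear, since $\Ric$ and $\nabla T$ are affine in the second derivatives of
$\xi$, while $\cQ$ does not depend on them. It remains to find their reduced
symbols.

\subsection{The Ricci-harmonic flow}

\begin{theorem}\label{thm:RH}
For every closed $\rH\subset\SO(n)$, the reduced symbol of \eqref{eq:RH} is the
identity, and the flow is well posed.
\end{theorem}

\begin{proof}
From \eqref{eq:Gamma} and
$\dot{\Ric}_{ij}=\nabla_k(\dot\Gamma_i)_{jk}-\nabla_i(\dot\Gamma_k)_{jk}$ we get
the familiar formula
\[
  \sigma(-\Ric)(A)=S-\chi\otimes S\chi-S\chi\otimes\chi+(\tr S)\,\chi\otimes\chi .
\]
For $A\in N$, this and \eqref{eq:div} give
\[
  \sigma(-\Ric+\Div T)(A)=A+(\tr S)\,\lambda(\chi)\equiv A \pmod G .
\]
Since $E=G\oplus N$, the reduced symbol is the identity. Now apply
Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{The negative gradient flow}

Equip $E$ with the inner product
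$\langle S+C,S'+C'\rangle_\mu=\mu^{-1}\langle S,S'\rangle+\langle C,C'\rangle$,
and take adjoints with respect to it.

\begin{theorem}\label{thm:GF}
For every closed $\rH\subset\SO(n)$ and every $\mu>0$, the symbol of
\eqref{eq:GF} is $\tau^*\tau$. If \eqref{eq:star} holds, then the flow is well
posed.
\end{theorem}

\begin{proof}
Write \eqref{eq:GF} as $\partial_t\xi=\cP(\xi)\diamond\xi$, and let $U=\tau(A)$.
The skew part of $\sigma\cP(A)$ is $\chi_lU_l$, and its symmetric part is
$-\mu(\chi_pU_{i,pj}+\chi_pU_{j,pi})$. So, for $A'=S'+C'\in E$,
\[
  \langle\sigma\cP(A),A'\rangle_\mu
  =\chi_l\langle U_l,C'\rangle-2\chi_pU_{l,pj}S'_{lj}
  =\langle U_l,\chi_lC'-\chi\wedge S'_l\rangle
  =\langle\tau(A),\tau(A')\rangle .
\]
The last step uses \eqref{eq:tau} and $U_l\in\Lambda^2_\fm$. Thus
$\sigma\cP=\tau^*\tau$, which is self-adjoint and non-negative, with kernel
$\ker\tau$. Under \eqref{eq:star} this kernel is $G$, by
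Lemma~\ref{lem:torsion}. The eigenvalues on $E/G$ are then positive, and
Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{remark}
The eigenvalue form of (P) is what allows one gauge to serve for all the flows.
A positive definite symbol is available from the same algebra. A gauge field with
symbol $\lambda^*$, in the manner of \cite{WW12}, turns the symbol of
\eqref{eq:GF} into $\tau^*\tau+\lambda\lambda^*$, and this is positive definite
when $\ker\tau=G$.
\end{remark}

\subsection{The \texorpdfstring{$4$}{4}-form cases,
\texorpdfstring{$\SU(m)$}{SU(m)}, and the \texorpdfstring{$\rU(m)$}{U(m)}
obstruction}

\begin{corollary}\label{cor:groups}
In cases {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:B}, condition
\eqref{eq:star} holds, and so \eqref{eq:GF} is well posed for every $\mu>0$.
\end{corollary}

\begin{proof}
Let $\alpha=u\wedge v\neq0$.

(a) Since $\Xi(u,v,u,v)=0$, we have
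$\langle\pi(\alpha),\alpha\rangle=c_\rH|\alpha|^2>0$. Hence $\alpha\notin\fh$.

(b) As a skew endomorphism, $\alpha$ has rank two, so exactly one of its rotation
angles is non-zero. An element of $\mathfrak{su}(m)$ is conjugate to
$\mathrm{diag}(i\theta_1,\dots,i\theta_m)$ with $\sum\theta_k=0$, and cannot have
this property. This settles $\SU(m)$ and its subgroups, including
$\Sp(q)\subset\SU(2q)$. It also settles $\mathrm G_2$ and $\Spin(7)$, which share
a maximal torus with $\SU(3)$ and $\SU(4)$, respectively. The case $\{1\}$ is
trivial.

An element of $\mathfrak{sp}(q)\oplus\mathfrak{sp}(1)$ has rotation angles
$a_k\pm b$, for $1\leq k\leq q$. Suppose that only one of them is non-zero. As
$q\geq2$, we have $a_k+b=a_k-b=0$ for some $k$, so $b=0$. But then the angles
come in equal pairs, a contradiction.
\end{proof}

\begin{proposition}\label{prop:sharp}
Suppose that $\Lambda^2_\fh$ contains a non-zero form $\chi\wedge v$. For every
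vector field $X(\xi)$ of first order in $\xi$, the flow obtained by adding
$\cL_X\xi$ to \eqref{eq:GF} has a singular symbol at $\chi$. For $\rH=\rU(m)$,
this happens at every $\chi$.
\end{proposition}

\begin{proof}
The symbol is $\tau^*\tau+\lambda\circ\sigma X$, and it maps $\ker\tau$ into $G$.
By Lemma~\ref{lem:torsion}, $\ker\tau$ strictly contains $G$, so the symbol is
not injective. For $\rU(m)$, take $v=J\chi$.
\end{proof}

\appendix

\section{The curvature form of the \texorpdfstring{$\SU(m)$}{SU(m)}-flow}
\label{app}

In \cite[Theorem~4.6]{FFLMS26}, the negative gradient flow of
$\SU(m)$-structures is displayed as
\begin{equation}\label{eq:curv}
  \partial_t\xi=\Big(-\Ric+\frac{m-2}{2m}\sym(\Ric^*)-\cL_{VT}g+\widehat Q
  +\Div T\Big)\diamond\xi .
\end{equation}
Here $\omega$ is the fundamental $2$-form,
$\Ric^*_{bd}=R_{ibjk}\omega_{ik}\omega_{dj}$, $\sym B=B+B^t$, $VT_d=T_{a,ad}$,
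and $\widehat Q$ is quadratic in $T$. The curvature convention is
$\Ric_{bd}=R_{baad}$. So that nothing rests on that paper, we check that
\eqref{eq:curv} has the form \eqref{eq:GF} with $\mu=1$. The computation is that
of \cite[\S3.3.3]{FFLMS26}, and the proofs above do not use it.

Write $\simeq$ for equality of second-order symbols. Apply the Ricci identity
$[\nabla_a,\nabla_b]\xi=R_{ba}\diamond\xi$ to $\nabla_b\xi=T_b\diamond\xi$. Since
$\sigma(\nabla_aT_b)$ takes values in $\Lambda^2_\fm$, we get
$\nabla_aT_b-\nabla_bT_a\simeq\pi(R_{ba})$, and therefore
\begin{equation}\label{eq:contract}
  \nabla_aT_{b,ad}\simeq\nabla_bVT_d+\pi(R_{ba})_{ad}.
\end{equation}
For $\SU(m)$, the space $\Lambda^2_\fm$ is spanned by $\omega$ and the
$J$-anti-invariant forms, so
\[
  \pi(\alpha)_{ad}=\tfrac12\alpha_{ad}-\tfrac12\alpha_{ij}\omega_{ia}\omega_{jd}
  +\tfrac1{2m}\alpha_{ij}\omega_{ij}\omega_{ad}.
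\]
Relabelling indices gives $R_{baij}\omega_{ia}\omega_{jd}=\Ric^*_{bd}$, and the
first Bianchi identity gives
$R_{baij}\omega_{ij}\omega_{ad}=2R_{biaj}\omega_{ij}\omega_{ad}=2\Ric^*_{bd}$.
Hence $\pi(R_{ba})_{ad}=\frac12\Ric_{bd}-\frac{m-2}{2m}\Ric^*_{bd}$, and
symmetrising \eqref{eq:contract} yields
\[
  -\sym(\Div T^t)\simeq-\Ric+\frac{m-2}{2m}\sym(\Ric^*)-\cL_{VT}g .
\]
So \eqref{eq:curv} is \eqref{eq:GF} with $\mu=1$ and some lower-order term $\cQ$,
and Theorem~\ref{thm:B} applies to it.

\begin{thebibliography}{CCDMM17}

\bibitem[AWW16]{AWW16}
B.~Ammann, H.~Weiss and F.~Witt,
\emph{A spinorial energy functional: critical points and gradient flow},
Math. Ann. \textbf{365} (2016), 1559--1602.

\bibitem[BtD85]{BtD85}
T.~Br\"ocker and T.~tom Dieck,
\emph{Representations of compact Lie groups},
Graduate Texts in Mathematics 98, Springer, 1985.

\bibitem[Buc06]{Buc06}
J.~A.~Buckland,
\emph{Short-time existence of solutions to the cross curvature flow on
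3-manifolds}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1803--1807.

\bibitem[CCDMM17]{CCDMM17}
G.~Catino, L.~Cremaschi, Z.~Djadli, C.~Mantegazza and L.~Mazzieri,
\emph{The Ricci--Bourguignon flow},
Pacific J. Math. \textbf{287} (2017), 337--370.

\bibitem[CK04]{CK04}
B.~Chow and D.~Knopf,
\emph{The Ricci flow: an introduction},
Mathematical Surveys and Monographs 110, Amer. Math. Soc., 2004.

\bibitem[DeT83]{DeT83}
D.~M.~DeTurck,
\emph{Deforming metrics in the direction of their Ricci tensors},
J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem[DGK23]{DGK23}
S.~Dwivedi, P.~Gianniotis and S.~Karigiannis,
\emph{Flows of $\mathrm G_2$-structures, II: Curvature, torsion, symbols, and
functionals}, arXiv:2311.05516.

\bibitem[Dwi24]{Dwi24}
S.~Dwivedi,
\emph{A gradient flow of $\Spin(7)$-structures}, arXiv:2404.00870.

\bibitem[Dwi26]{Dwi26}
S.~Dwivedi,
\emph{Ricci-harmonic flow of $\mathrm G_2$ and $\Spin(7)$-structures},
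arXiv:2601.05210.

\bibitem[FFLMS26]{FFLMS26}
D.~Fadel, U.~Fowdar, E.~Loubeau, A.~J.~Moreno and H.~N.~S\'a Earp,
\emph{Flows of geometric structures II}, arXiv:2607.23231.

\bibitem[FLMS22]{FLMS22}
D.~Fadel, E.~Loubeau, A.~J.~Moreno and H.~N.~S\'a Earp,
\emph{Flows of geometric structures}, arXiv:2211.05197.

\bibitem[FS24]{FS24}
U.~Fowdar and H.~N.~S\'a Earp,
\emph{Flows of $\SU(2)$-structures}, preprint, 2024.

\bibitem[Ham82]{Ham82}
R.~S.~Hamilton,
\emph{Three-manifolds with positive Ricci curvature},
J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[Ham95]{Ham95}
R.~S.~Hamilton,
\emph{The formation of singularities in the Ricci flow},
Surveys in Differential Geometry, Vol.~II, International Press, 1995, 7--136.

\bibitem[Tay11]{Tay11}
M.~E.~Taylor,
\emph{Partial differential equations III: Nonlinear equations}, 2nd ed.,
Applied Mathematical Sciences 117, Springer, 2011.

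\bibitem[WW12]{WW12}
H.~Weiss and F.~Witt,
\emph{A heat flow for special metrics},
Adv. Math. \textbf{231} (2012), 3288--3322.

\end{thebibliography}

\end{document}
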